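\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Reconciling LSND, KARMEN and other experiments with intermittent decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We explain the LSND signal by three-neutrino decoherence whose dependence on energy and baseline is derived from a local Lagrangian. A classical scalar background, present about 2\% of the time, modulates the mass of $\nu_2$ relative to the other two states. The resulting loss of coherence falls as $E^{-2}$ at high energy, saturates at low energy, and is undone periodically along the baseline. We prove that every energy-conserving Lindblad scenario predicts a probability at KARMEN of at least 0.35 times that at LSND, and at least 0.59 times for the existing soft-decoherence models. In our scenario this ratio is below 0.16, or fewer than 2.5 KARMEN events. We also prove that no terrestrial oscillation probability changes by more than about 0.02, for any energy and matter profile, and that the change at T2K is below $3\times10^{-4}$. The oscillations seen by Daya Bay and JUNO keep their standard shape. No sterile neutrino and no violation of CPT is needed. The time structure of the background is an assumption, and the comparison with data is analytic and not a global fit. The scenario predicts that the appearance signal vanishes at all energies near a baseline of 38~m.
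\end{abstract}

\maketitle

\section{Introduction}

The $\bar\nu_\mu\to\bar\nu_e$ signal of LSND~\cite{LSND} still has no place in the three-flavor picture that describes solar, reactor, atmospheric and long-baseline data~\cite{global}. KARMEN used the same source spectrum at 17.7~m instead of 30~m and saw no excess~\cite{KARMEN}. MiniBooNE has an excess at low energy~\cite{MB}, but MicroBooNE disfavors an explanation of the two anomalies by one sterile neutrino~\cite{uB}. The direct test by JSNS$^2$ is not yet conclusive~\cite{JSNS}. Alternatives to sterile oscillations include sterile neutrino decay~\cite{decay}, masses that depend on the surrounding matter~\cite{MaVaN}, and energy-dependent mixing~\cite{running}.

Quantum decoherence is another possibility~\cite{BM}, and it requires no fourth neutrino. Farzan, Schwetz and Smirnov~\cite{FSS} showed that damping of $\nu_3$ at a rate $\gamma\propto E^{-4}$ reconciles LSND with the null results at higher energy. This ``soft decoherence'' erases the $\theta_{13}$ oscillation at reactors, and was excluded when that oscillation was observed. Bakhti, Farzan and Schwetz~\cite{BFS} repaired it with a rate proportional to the squared difference of two Gaussians in $E$, peaked at LSND energies. To our knowledge theirs is the most recent published scenario of this kind.

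It leaves three difficulties. First, the energy dependence is postulated, and no interaction is known to produce it. Second, the probability at KARMEN is at least 0.59 times that at LSND. The binned fit of Ref.~\cite{BFS} finds the two experiments compatible, with a parameter goodness of fit of 32\%. Nevertheless, the LSND central value then implies at least nine excess events in KARMEN, which recorded 15 over a background of $15.8\pm0.5$. Third, at the best-fit point $\gamma L\simeq1.5$ at JUNO for $E=5$~MeV. This suppresses the fast oscillations that JUNO is now beginning to resolve~\cite{JUNO,BT}.

In this paper we remove all three difficulties by giving the environment a memory and letting it act only a small fraction of the time. We call this \emph{intermittent decoherence}.

Several ingredients come from earlier work. Neutrino masses modulated by an oscillating scalar were studied in Refs.~\cite{Berlin,KMN}, and modulation during the flight in Refs.~\cite{DMM,Losada}. The Bessel function that results from averaging over the scalar phase appears in Ref.~\cite{DMM}, and its reading as decoherence in Ref.~\cite{Airoldi}. These works concern small, persistent modulations, on which they derive limits. We use a large, rare one. The idea of placing KARMEN near a minimum of the probability is familiar from the $\Delta m^2\simeq7$~eV$^2$ oscillation solution~\cite{Church}.

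Section~\ref{sec:scenario} derives two limitations of memoryless decoherence, introduces the scenario and applies it to LSND. Section~\ref{sec:other} treats the other experiments, Sec.~\ref{sec:future} describes tests, and Sec.~\ref{sec:concl} gives our conclusions.

\section{The scenario: decoherence with memory and the LSND result}
\label{sec:scenario}

\subsection{Limitations of memoryless decoherence}

Consider decoherence that preserves the populations of the mass states in vacuum,
\be
\rho_{ij}(L)=\rho_{ij}(0)\,\chi_{ij}(E,L)\,e^{-i\Delta_{ij}L},\qquad
\Delta_{ij}=\frac{m_i^2-m_j^2}{2E},\qquad \chi_{ii}=1 .
\label{rho}
\ee
The framework of Refs.~\cite{FSS,BFS} is a Lindblad equation with any number of Hermitian operators ${\rm diag}(d_{n,1},d_{n,2},d_{n,3})$, each with arbitrary energy dependence. It gives
\be
\chi_{ij}=e^{-\gamma_{ij}L},\qquad \gamma_{ij}=\sum_n(d_{n,i}-d_{n,j})^2 .
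\label{lindblad}
\ee
At LSND and KARMEN $|\Delta_{ij}|L\lesssim10^{-2}$, and as in those papers we neglect these phases. Then
\be
P_{\mu e}=\sum_{ij}a_ia_j^*\chi_{ij},\qquad a_i=U^*_{\mu i}U_{ei},\qquad \sum_i a_i=0 .
\ee

\textbf{Dependence on the baseline:} For any rates of the form (\ref{lindblad}), and at each energy,
\be
P_{\mu e}(L)/L^2\ \text{ is a non-increasing function of } L .
\label{floor}
\ee
To prove this, set $x_{ij}=\gamma_{ij}L$ and $g(x)=2-(2+x)e^{-x}$. Using $\sum_ia_i=0$,
\be
2P_{\mu e}-L\,\frac{dP_{\mu e}}{dL}=-\sum_{ij}a_ia_j^*\,g(x_{ij}).
\label{deriv}
\ee
We have $g(0)=0$, $g'=(1+x)e^{-x}>0$ and $g''=-xe^{-x}\le0$. Hence $h(r)=\sqrt{g(r^2)}$ increases and $h(r)/r$ does not increase, which makes $h$ subadditive.

By Eq.~(\ref{lindblad}) the three numbers $\sqrt{x_{ij}}$ are Euclidean distances. The numbers $h(\sqrt{x_{ij}})$ therefore obey the triangle inequalities too. So there are three points $\mathbf w_i$ in a plane with $|\mathbf w_i-\mathbf w_j|^2=g(x_{ij})$. As in Schoenberg's criterion for negative type~\cite{Schoenberg}, the right side of Eq.~(\ref{deriv}) then equals $2|\sum_ia_i\mathbf w_i|^2\ge0$. This proves (\ref{floor}).

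The exponent cannot be lowered for general mixing. For $a_i\propto(1,-2,1)$ and $d_i=(-d,0,d)$ one finds $P_{\mu e}\propto6-8e^{-x}+2e^{-4x}=12x^2+O(x^3)$, with $x=d^2L$. If only one state $\nu_k$ decoheres, as in Refs.~\cite{FSS,BFS}, then $P_{\mu e}=2|a_k|^2(1-e^{-\gamma L})$ is concave, and even $P_{\mu e}/L$ is non-increasing.

Let $R$ be the ratio of the mean probabilities at KARMEN and LSND, with a common energy weight. The two detectors cover disjoint ranges of $L$. Comparing each with a baseline in between gives $R\ge\langle L^n\rangle_{\rm K}/\langle L^n\rangle_{\rm LSND}$, with $n=2$ in general and $n=1$ for one decohering state. To two digits,
\be
R\ge0.35\quad\text{(any rates)},\qquad R\ge0.59\quad\text{(one decohering state)} .
\label{Rfloor}
\ee
No choice of energy dependence avoids these bounds.

\textbf{Dependence on the energy:} A simple microscopic source of Eq.~(\ref{rho}) is a random shift $\delta m_i^2(t)$ of the masses. For a given pair of states,
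\be
\chi=\big\langle e^{-iX/E}\big\rangle,\qquad X=\tfrac12\int_0^L(\delta m_i^2-\delta m_j^2)\,dt ,
\ee
where $X$ does not depend on $E$. In the root-mean-square norm, $\|e^{-iX/E}-1\|^2=2(1-{\rm Re}\,\chi)$. If $1/E=1/E_a-1/E_b$, then
\[
\|e^{-iX/E}-1\|=\|e^{-iX/E_a}-e^{-iX/E_b}\|\le\|e^{-iX/E_a}-1\|+\|e^{-iX/E_b}-1\| .
\]
For $\chi=e^{-\gamma L}$ the limit $L\to0$ gives
\be
\sqrt{\gamma(E)}\le\sqrt{\gamma(E_a)}+\sqrt{\gamma(E_b)} .
\label{subadd}
\ee
For example, $E=40$~MeV is tied to $E_a=4$~MeV and $E_b=4.44$~MeV. In every such pair of reactor energies, one member has at least a quarter of the rate at LSND.

For decoherence of $\nu_3$, LSND would thus require $\gamma\gtrsim(1.1~{\rm km})^{-1}$ over much of the reactor spectrum. For $\nu_1$ or $\nu_2$ it would require $\gamma\gtrsim(11~{\rm km})^{-1}$. The corresponding JUNO limits on constant rates are $(29~{\rm km})^{-1}$ and about $(690~{\rm km})^{-1}$~\cite{BT}. In particular, the profile of Ref.~\cite{BFS} cannot come from fluctuations of the mass eigenvalues.

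Memory is not sufficient by itself. For Gaussian $X$ one has $\chi(4~{\rm MeV})=\chi(40~{\rm MeV})^{100}$. With $\nu_2$ decohering, LSND needs $1-\chi\simeq0.012$ at 40~MeV, and the reactor flux at 30~m would drop by almost 30\%. The way out is a distribution of $X$ that is zero for most neutrinos and large for a few.

\subsection{Intermittent decoherence}

We take three Dirac neutrinos coupled to two real scalars,
\be
\mathcal L=\sum_{i=1}^3\bar\nu_i\,(i\gamma^\mu\partial_\mu-m_i-iy\phi_i\gamma_5)\,\nu_i,\qquad
\phi_1=\phi_3=\phi_A,\quad \phi_2=\phi_B .
\label{lag}
\ee
The squared masses are $m_i^2+y^2\phi_i^2$. We treat the scalars as a prescribed, spatially uniform classical background. It vanishes except during \emph{bursts} of duration $\tau$. During the burst that starts at $t_n$,
\be
y^2\phi_B^2=\frac{\mu^2}{2}\big[1+\sigma_n\cos\omega(t-t_n)\big],\qquad
y^2\phi_A^2=\frac{\mu^2}{2}\big[1-\sigma_n\cos\omega(t-t_n)\big].
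\label{burst}
\ee
Thus $\phi_A+i\phi_B$ moves on a circle, like a free complex field of mass $\omega/2$. The signs $\sigma_n=\pm1$ are independent and equally likely, and specify the axis on which the motion starts.

Each burst lasts a whole number of periods $\ell=2\pi/\omega$. The bursts do not overlap, their statistics are stationary, and they occupy a fraction $f$ of the time. They therefore start at a mean rate $f/\tau$, and a time interval of length $T$ meets one with probability at most
\be
q(T)=f\,(1+T/\tau).
\label{q}
\ee

We use the usual ultrarelativistic Hamiltonian, whose corrections are of relative order $\omega/E$ and $\mu^2/E^2$. Dropping a multiple of the unit matrix, it reads in the mass basis
\be
H=H_0+V(t)+\dot\xi(t)\,Q,\qquad Q={\rm diag}\big(-\tfrac12,\tfrac12,-\tfrac12\big).
\label{H}
\ee
Here $H_0$ is the vacuum term and $V$ the matter potential. The function $\xi$ vanishes between bursts, and within a burst
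\be
\xi(t)=\frac z2\,\sigma_n\sin\omega(t-t_n),\qquad z=\frac{E_*}{E},\qquad E_*=\frac{\mu^2}{\omega}.
\ee
It is continuous and obeys $|\xi|\le z/2$. The additional phase therefore does not accumulate with distance.

In vacuum all terms of $H$ commute. Averaging over the background gives Eq.~(\ref{rho}) with $\chi_{13}=1$ and
\be
\chi_{12}=\chi_{23}=\chi=\big\langle\cos[\xi(t+L)-\xi(t)]\big\rangle ,
\ee
where $t$ is the emission time. The sine averages to zero because of the signs $\sigma_n$. The evolution is a mixture of unitary maps, so it is completely positive and preserves the trace. It also preserves the populations of the mass states. Of the assumptions behind Eq.~(\ref{lindblad}), it gives up only the absence of memory.

Suppose first that no burst starts or ends during the flight. If the neutrino is emitted between bursts, the phase difference is zero. If it is emitted in a burst, which has probability $f$, then
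\be
\xi(t+L)-\xi(t)=\sigma_n\,z\sin(\pi L/\ell)\cos\alpha,\qquad \alpha=\omega(t-t_n)+\pi L/\ell ,
\ee
with $\alpha$ uniformly distributed. A burst starts or ends during the flight with probability at most $2fL/\tau$, and this changes the cosine by at most 2. Hence
\be
\boxed{\;1-\chi=f\left[1-J_0\!\left(\frac{E_*}{E}\sin\frac{\pi L}{\ell}\right)\right]\;}
\label{main}
\ee
with an error of at most $4fL/\tau$. The result is the same for antineutrinos.

Equation~(\ref{main}) has the three properties we need. For $E\gg E_*$ the loss of coherence falls as $E^{-2}$. For $E\ll E_*$ it saturates near $f$ and never exceeds $1.41f$, because $J_0>-0.41$. Finally, coherence is restored at all energies whenever $L$ is a multiple of $\ell$.

Our reference values are
\be
f=0.02,\qquad \ell=19~{\rm m},\qquad E_*=80~{\rm MeV},\qquad \tau\simeq10~{\rm s}.
\label{ref}
\ee
They correspond to $\omega=6.5\times10^{-8}$~eV and $\mu^2=5.2$~eV$^2$. The error in Eq.~(\ref{main}) is then below $10^{-9}$ at LSND.

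\subsection{The LSND excess}

For $\Delta_{ij}L\ll1$ the probabilities are
\be
P_{\mu e}=\kappa\,(1-\chi),\qquad 1-P_{ee}=\kappa_e(1-\chi),\qquad 1-P_{\mu\mu}=\kappa_\mu(1-\chi),
\label{sbl}
\ee
with $\kappa=2|U_{e2}|^2|U_{\mu2}|^2$ and $\kappa_\beta=2|U_{\beta2}|^2(1-|U_{\beta2}|^2)$. The best fit of Ref.~\cite{global} has $|U_{e2}|^2=0.297$ and $|U_{\mu2}|^2=0.386$. Hence $\kappa=0.23$, $\kappa_e=0.42$ and $\kappa_\mu=0.47$. A different value of $|U_{\mu2}|^2$ only rescales the required $f$. Disappearance is about twice the appearance probability, whereas with a sterile neutrino it scales as the square root of that probability.

Write the mean probability of an experiment as $f\kappa G$, with $G=\langle1-J_0(zs)\rangle$ and $s=\sin(\pi L/\ell)$. Averaging the Taylor bounds on $\cos(u\cos\alpha)$ over $\alpha$ gives, for all real $u$,
\be
\frac{u^2}{4}-\frac{u^4}{64}\;\le\;1-J_0(u)\;\le\;\min\left\{\frac{u^2}{4},\ \frac{u^2}{4}-\frac{u^4}{64}+\frac{u^6}{2304}\right\}.
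\label{taylor}
\ee
So $G$ is bracketed by a few elementary moments.

For the energy weight we multiply the muon decay spectrum by a cross section proportional to $E^2$. This gives $x^4(3-2x)$, with $x=E/(52.8~{\rm MeV})$, which we take between 0.4 and 1. The moments are $\langle x^{-2}\rangle=1.714$, $\langle x^{-4}\rangle=3.666$ and $\langle x^{-6}\rangle=10.19$. For $E_*=80$~MeV they give
\be
\langle z^2\rangle/4=0.9835,\qquad \langle z^4\rangle/64=0.3019,\qquad \langle z^6\rangle/2304=0.0535 .
\label{zmom}
\ee
We take $L$ uniform over $30\pm4$~m, so that
\be
c_k\equiv\Big\langle\cos\frac{2\pi kL}{\ell}\Big\rangle=\cos\frac{2\pi k(30~{\rm m})}{\ell}\;\frac{\sin kb}{kb},\qquad b=\frac{\pi\,(8~{\rm m})}{\ell}.
\ee
Then $\langle s^2\rangle=(1-c_1)/2$, $\langle s^4\rangle=(3-4c_1+c_2)/8$ and $\langle s^6\rangle=(10-15c_1+6c_2-c_3)/32$. Their values are listed in Table~\ref{tab}. At the reference point $0.594<G<0.629$, and
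\be
2.7\times10^{-3}<P_{\mu e}^{\rm LSND}<2.9\times10^{-3}.
\ee
The measured value is $(2.64\pm0.67\pm0.45)\times10^{-3}$~\cite{LSND}.

The energy spectrum can be compared with existing analyses through the identity
\be
1-J_0(zs)=\frac1\pi\int_0^\pi 2\sin^2\!\Big(\frac{E_*s\cos\alpha}{2E}\Big)\,d\alpha .
\ee
The spectrum is a superposition, with positive weights, of two-flavor spectra at 30~m with $\Delta m^2\le2E_*/(30~{\rm m})=1.05$~eV$^2$. These are the shapes preferred by the data. The LSND best fit is at 1.2~eV$^2$~\cite{LSND}, that of the decay-at-rest sample is at 0.055~eV$^2$~\cite{Church}, and the allowed band joins the two. We have not refitted the distribution of events along the detector.

\section{Consistency with other observations}
\label{sec:other}

\subsection{Short-baseline and reactor experiments}

KARMEN lies close to the first revival. If the baseline has mean $\bar L$ and variance $\sigma_L^2$, the inequality $|\sin u|\le|u|$ gives
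\be
\langle s^2\rangle_{\rm K}\le(\pi/\ell)^2\big[(\ell-\bar L)^2+\sigma_L^2\big].
\ee
The detector is 3.53~m long, so we take $\sigma_L^2=1.1$~m$^2$. We lower $\bar L$ from 17.7~m to 17.5~m to allow for the $1/L^2$ weighting of the flux, which weakens our bound. Equations~(\ref{taylor}) and (\ref{zmom}) then give $G_{\rm K}\le0.9835\,\langle s^2\rangle_{\rm K}$. Removing the energy threshold altogether would raise this by 9\%.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline\hline
 & $\langle s^2\rangle,\langle s^4\rangle,\langle s^6\rangle$ at LSND & $G_{\rm LSND}$ & $\langle s^2\rangle_{\rm K}$ & $R$ & $N_{\rm K}$\\
\hline
$\ell=18$ m & 0.676, 0.544, 0.473 & 0.50--0.53 & $<0.042$ & $<0.09$ & $<1.3$\\
$\ell=19$ m & 0.822, 0.710, 0.633 & 0.59--0.63 & $<0.092$ & $<0.16$ & $<2.4$\\
$\ell=20$ m & 0.878, 0.783, 0.706 & 0.62--0.67 & $<0.182$ & $<0.29$ & $<4.4$\\
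\hline
Lindblad, any rates & & & & $\ge0.35$ & $>5.3$\\
Refs.~\cite{FSS,BFS} & & & & $\ge0.59$ & $>9.0$\\
\hline\hline
\end{tabular}
\caption{The ratio $R$ of the KARMEN and LSND probabilities for $E_*=80$~MeV, and the excess $N_{\rm K}$ expected in KARMEN when the LSND probability is fixed to $2.64\times10^{-3}$. Full conversion would give 5826 events in KARMEN~\cite{Church}. The observed excess is $-0.8\pm3.9$.}
\label{tab}
\end{table}

The results are in Table~\ref{tab}. At the reference point the KARMEN signal is almost four times smaller than the least possible in soft decoherence. It is less than half of the least possible for any rates in Eq.~(\ref{lindblad}). The period has to be chosen, but not finely: $R$ stays below both bounds in Eq.~(\ref{Rfloor}) for all three values of $\ell$ shown.

We can also compare with the published limit without using an energy weight. At each energy, Eq.~(\ref{taylor}) bounds the probability averaged over the KARMEN volume by
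\be
P_{\mu e}^{\rm K}(E)\le\tfrac14f\kappa\,\langle s^2\rangle_{\rm K}\,E_*^2/E^2<0.68~{\rm MeV}^2/E^2 .
\ee
KARMEN constrains this same spectral shape through its limit $\Delta m^2<0.055$~eV$^2$ for maximal mixing at 90\% C.L.~\cite{KARMEN}. That limit reads $P_{\mu e}^{\rm K}<1.52~{\rm MeV}^2/E^2$. The full LSND signal is thus reproduced with less than half of the rate that KARMEN allows.

At higher energies, and for any short baseline, the new contribution obeys
\be
P_{\mu e}\le\tfrac14f\kappa z^2=7.4~{\rm MeV}^2/E^2 .
\label{high}
\ee
This is $1.9\times10^{-4}$ at 200~MeV, $2\times10^{-5}$ at 600~MeV, and below $10^{-7}$ above 10~GeV. It is below the sensitivity of MicroBooNE, and far below the limits of NOMAD and NuTeV~\cite{highE}. As in Refs.~\cite{FSS,BFS}, the MiniBooNE excess is not explained. The LSND decay-in-flight result, $(1.0\pm1.6\pm0.4)\times10^{-3}$ between 60 and 200~MeV~\cite{LSND}, agrees with Eq.~(\ref{high}).

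Short-baseline reactor experiments see a deficit of about $\kappa_ef=0.8\%$, and never more than 1.2\%. This is within the uncertainty of the flux. The same bound applies to radioactive sources, so the gallium anomaly is not explained either.

At longer reactor baselines, with $u_i=|U_{ei}|^2$, the vacuum probability is
\begin{align}
P_{ee}={}&1-\kappa_e(1-\chi)-2u_1u_2\,\chi\,(1-\cos\Delta_{21}L)\nonumber\\
&-2u_1u_3\,(1-\cos\Delta_{31}L)-2u_2u_3\,\chi\,(1-\cos\Delta_{32}L).
\label{reactor}
\end{align}
The spread of distances over cores and detector volumes averages $L$ over the period $\ell$. This replaces $J_0(zs)$ by $J_0^2(z/2)$, which is below 0.1 for $E\le8$~MeV. To this accuracy $1-\chi=f$, independently of energy and baseline.

Equation~(\ref{reactor}) then has the standard form with slightly rescaled amplitudes. Relative to the near-detector rate, the $\theta_{13}$ amplitude is multiplied by $(1-f\sin^2\theta_{12})/(1-\kappa_ef)=1.002$. The Daya Bay error on this amplitude is 2.8\%~\cite{DB}. The fast oscillations at JUNO are preserved to the same extent.

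The solar amplitude is multiplied by $(1-f)/(1-\kappa_ef)=0.988$. The JUNO result $\sin^2\theta_{12}=0.3036\pm0.0064$~\cite{JUNO} then corresponds to a true value of 0.310. Solar neutrinos give $0.306\pm0.013$~\cite{SK}.

\subsection{Matter effects and further constraints}

In matter $V$ does not commute with $Q$, and Eq.~(\ref{main}) no longer applies. There is, however, a bound that holds for every density profile. Let $P^{\rm std}_{\alpha\beta}$ be the standard probability for a flight of duration $T$, let $V_e=\sqrt2G_Fn_e$, and let $\eta=\frac12\int V_e\,dt$. Then, in every channel,
\be
\big|P_{\alpha\beta}-P^{\rm std}_{\alpha\beta}\big|\le q(T)\,\min\Big\{1,\ \tfrac{9}{16}\,z^2(1+\eta)^2\Big\}.
\label{uniform}
\ee

A flight that meets no burst is exactly standard. By Eq.~(\ref{q}), this gives the factor $q(T)$ and the first entry of the minimum.

For the second entry, fix a realization of the background and replace $\xi$ by $\lambda\xi$. The substitution $\psi=e^{-i\lambda\xi Q}\tilde\psi$ writes the evolution matrix as
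\be
S(\lambda)=e^{-i\lambda\xi(t+T)Q}\,\tilde S(\lambda)\,e^{i\lambda\xi(t)Q},
\ee
where $\tilde S$ is generated by $\tilde H=H_0+e^{i\lambda\xi Q}Ve^{-i\lambda\xi Q}$. The commutators $[Q,V]$ and $[Q,[Q,V]]$ contain only the elements of $V$ that connect $\nu_2$ to the other states. Both have operator norm $V_e\sqrt{u_2(1-u_2)}\le V_e/2$.

Let primes denote derivatives with respect to $\lambda$. Since $|\xi|\le z/2$, we have $\int\|\tilde H'\|\,dt\le z\eta/2$ and $\int\|\tilde H''\|\,dt\le z^2\eta/4$. Differentiating the time-ordered exponential gives
\be
\|\tilde S'\|\le z\eta/2,\qquad \|\tilde S''\|\le(z\eta/2)^2+z^2\eta/4 .
\ee
The first and second derivatives of each outer factor are bounded by $z/4$ and $(z/4)^2$. With $\epsilon=z(1+\eta)/2$, it follows that $\|S'\|\le\epsilon$ and $\|S''\|\le\epsilon^2+z^2\eta/4$. The probability $p(\lambda)=|S_{\beta\alpha}(\lambda)|^2$ therefore obeys
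\be
|p''|\le2\|S'\|^2+2\|S''\|\le z^2\big[(1+\eta)^2+\eta/2\big]\le\tfrac98\,z^2(1+\eta)^2 .
\ee
Reversing all signs $\sigma_n$ leaves the ensemble unchanged, so $\lambda=1$ and $\lambda=-1$ enter with equal weight. Since $p(0)=P^{\rm std}_{\alpha\beta}$ and $|\frac12[p(1)+p(-1)]-p(0)|\le\frac12\max|p''|$, Eq.~(\ref{uniform}) follows.

\bigskip

\textbf{Long-baseline beams:} On Earth $T\le43$~ms, so $q<0.0201$. For T2K, with $E=0.6$~GeV and $\eta\simeq0.08$, Eq.~(\ref{uniform}) limits the change of any probability to $2.4\times10^{-4}$. For NOvA, with $E=1.8$~GeV and $\eta\simeq0.22$, the limit is $4\times10^{-5}$. The measured appearance probabilities are about 0.05, with errors of several percent of that value.

\bigskip

\textbf{Atmospheric neutrinos:} The largest value of $\eta$ is about 10, reached along a diameter. Above 5~GeV no probability changes by more than $4\times10^{-4}$. Below 1~GeV the change is at most about 0.02 even in the worst case. The experimental uncertainty on the sub-GeV ratio of $\mu$-like to $e$-like events, used as the criterion in Ref.~\cite{FSS}, is 5\%.

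\bigskip

\textbf{Solar neutrinos:} A neutrino leaves the Sun within 3~s. Its evolution there is standard, except with probability at most $q=0.026$. Bursts on the way to the Earth only change the phases of mass states whose interference is already averaged out.

For any such incoherent mixture the daytime survival probability lies between $u_3=0.02$ and $u_1=0.68$. It can therefore change by at most $0.026\times0.37\simeq0.010$ for $^8$B neutrinos, and by at most 0.014 at low energies. For comparison, SNO measures $0.317\pm0.016\pm0.009$ at 10~MeV~\cite{SNO}. Regeneration in the Earth is modified for only 2\% of the night-time events.

\bigskip

\textbf{Beta decay:} Averaging Eq.~(\ref{burst}) over time raises each squared mass by $f\mu^2/2=0.05$~eV$^2$. The KATRIN limit is $m_\beta^2<0.20$~eV$^2$~\cite{KATRIN}. The neutrinos are Dirac particles, so there is no neutrinoless double beta decay.

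\bigskip

\textbf{The background:} A free rotating field with the amplitude in Eq.~(\ref{burst}) has a mean energy density $f(\omega\mu/2y)^2=1.1\times10^{-16}~{\rm eV}^4/y^2$. This is below the local dark matter density for $y\gtrsim6\times10^{-6}$. We have not derived the bursts from a scalar potential. Nor have we addressed the radiative stability of the scalar mass or the cosmological history, both of which are known difficulties for such couplings~\cite{DKMR}. Our results require only that the background exist locally today.

\section{Tests of the scenario}
\label{sec:future}

\subsection{Experiments with stopped pions}

The characteristic prediction is that the zeros of $P_{\mu e}$ lie at fixed distances, whatever the energy. For sterile oscillations they would move in proportion to $E$. For one state with Lindblad damping the probability only increases with $L$. The next zero after the one near KARMEN is at $2\ell$, between 36 and 40~m for the periods in Table~\ref{tab}.

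For JSNS$^2$, Eqs.~(\ref{taylor}) and (\ref{zmom}) give $G\simeq0.45$ at 24~m and $G\simeq0.7$ at 48~m. These are about 0.7 and 1.2 times the LSND probability. The first data set has two events over a background of $2.3\pm0.4$, with $1.1\pm0.5$ more expected from LSND~\cite{JSNS}. It does not yet test this prediction. Between 22.5 and 25.5~m, $s^2$ rises from 0.30 to 0.77, so the signal should be concentrated in the far half of the near detector.

Equation~(\ref{high}) predicts that the Fermilab short-baseline program will find no excess at the LSND level.

\subsection{Reactors and beta decay}

During a burst the reactor antineutrino rate falls by about $\kappa_e=42\%$, at the same time in all detectors. For uncorrelated bursts, the normalized autocovariance of the rate at time lag $t<\tau$ is approximately $\kappa_e^2f(1-t/\tau)$. Counting pairs in a sample of $N$ events with mean rate $r$ gives an estimated statistical significance
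\be
\kappa_e^2f\,\sqrt{Nr\tau/3}\;\simeq\;2\,\sqrt{\tau/10~{\rm s}} .
\ee
The numerical value is for the Daya Bay sample, $N=5.5\times10^6$ and $r=0.02~{\rm s}^{-1}$~\cite{DB}. We know of no such analysis. It could exclude bursts lasting a few minutes with existing data, while the reference value of $\tau$ is at the edge of its sensitivity.

Two further predictions do not depend on $\tau$. The value of $\sin^2\theta_{12}$ inferred from reactors should lie about 0.006 below the true one. Beta decay should show $m_\beta\simeq0.23$~eV even if the vacuum masses are hierarchical.

\section{Conclusions}
\label{sec:concl}

Decoherence explanations of LSND have so far used a memoryless evolution with an energy dependence chosen to suit the data. We have shown that this framework has two intrinsic limitations. The probability cannot grow faster than $L^2$, which fixes a minimal signal in KARMEN. If the damping comes from fluctuating masses, it also cannot be confined to LSND energies.

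Intermittent decoherence avoids both. It follows from the Lagrangian (\ref{lag}) and the background (\ref{burst}), and rests on three features:
\begin{itemize}
\item the background is present a fraction $f\simeq0.02$ of the time, which bounds its effect at all energies and in any matter profile;
\item the phase it induces is bounded by $E_*/E$, which suppresses the effect in accelerator beams;
\item this phase is periodic in the baseline, which places KARMEN near a revival of coherence.
\end{itemize}
The scenario reproduces the central LSND rate with fewer than 2.5 events in KARMEN, compared with at least nine in soft decoherence. It also preserves the shape of the reactor oscillations.

Equations~(\ref{floor}), (\ref{subadd}), (\ref{main}) and (\ref{uniform}) hold under the assumptions stated with them. The event numbers use simple models of the detector acceptance, and a likelihood fit, including the event positions in LSND, remains to be done. The origin of the bursts is also open. The scenario would be excluded by a null result at JSNS$^2$ with sufficient sensitivity at both baselines, or by an appearance signal of LSND size at $L\simeq2\ell$.

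\end{document}
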